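# A short proof of the Furuya–Tsuchiya theorems on spanning trees without small degree stems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $[2,k]$-ST is a spanning tree with no vertex of degree between $2$ and $k$. Furuya and Tsuchiya proved two degree-sum theorems and one degree-product theorem for the existence of such a tree. We give a short, self-contained proof of all three, using one greedy construction and one edge exchange. The proof also improves their constants from order $k^3$ to order $k^2$. The minimum degree theorem on which the earlier proofs rest follows as a corollary.

## 1. Introduction

Graphs are finite and simple. Throughout, $k\ge2$ is an integer and $G$ is a connected graph on $n$ vertices. We write $d(v)$, $N(v)$ and $N[v]=N(v)\cup\{v\}$ for degrees and neighbourhoods in $G$, and we identify components with their vertex sets.

A *stem* of a tree is a vertex of degree at least $2$. A *$[2,k]$-ST* is a spanning tree all of whose stems have degree greater than $k$. A *$k$-blocking set* is a cutset of $G$ all of whose vertices have degree between $2$ and $k$. Let $\sigma_2(G)$ and $\pi_2(G)$ be the minima of $d(u)+d(v)$ and $d(u)d(v)$ over distinct nonadjacent vertices $u,v$. Both are $\infty$ if $G$ is complete.

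### Known results

For $k=2$, Albertson, Berman, Hutchinson and Thomassen [1] showed that $\delta(G)\ge4\sqrt{2n}$ forces a $[2,k]$-ST. Ito and Tsuchiya [5] showed the same for $\sigma_2(G)\ge n-1$ and $n\ge8$. For every $k$, Furuya, Saito and Tsuchiya [2] proved that $\delta(G)\ge c_k\sqrt n$ suffices, where
$$c_k=\sqrt{k(k-1)(k+2\sqrt{2k}+2)}.$$

To state the theorems of Furuya and Tsuchiya [3], let $n_0(k)$ and $n_1(k)$ be the least positive integers such that
$$n-4c_k\sqrt n-2k^2-4k-4\ge0\quad\text{for all } n\ge n_0(k),$$
$$\tfrac{n+2k-2}{4}-2c_k\sqrt n-(k+1)^2\ge0\quad\text{for all } n\ge n_1(k).$$
Put
$$p_k=\tfrac12\Bigl(5c_k^2+3c_k\sqrt{c_k^2+4(k+1)^2}\Bigr)+(k+1)^2.$$
Let $\mathcal G_{k,n}$ be the class of $n$-vertex graphs whose vertex set has a partition into nonempty sets $L_1,L_2,L_3,L_4$ such that:

- $L_1\cup L_2$ and $L_4$ are cliques;
- no vertex of $L_1$ has a neighbour in $L_3\cup L_4$;
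- every vertex of $L_2$ has a neighbour in $L_3$, has none in $L_4$, and has degree at most $k$;
- every vertex of $L_3$ has a neighbour in $L_2$, is adjacent to all of $L_4$, and has degree at least $n-|L_1\cup L_2|-1$.

**Theorem 1** (Furuya and Tsuchiya [3]).

**(a)** *If $n\ge n_0(k)$ and $\sigma_2(G)\ge n-2$, then $G$ has a $[2,k]$-ST if and only if $G\notin\mathcal G_{k,n}$.*

**(b)** *If $n\ge n_1(k)$ and $\sigma_2(G)\ge n/2+k-1$, then $G$ has a $[2,k]$-ST if and only if it has no $k$-blocking set.*

**(c)** *If $n\ge k+2$ and $\pi_2(G)\ge p_kn$, then $G$ has a $[2,k]$-ST.*

For $k=2$, part (a) is known for all $n\ge10$ by a separate argument [2].

The proof in [3] takes the minimum degree theorem of [2] as input. It bounds the number of cut-vertices, finds sets of neighbours whose deletion preserves connectivity, and derives two rooted versions of that theorem. It then assembles the tree one component at a time. Li, Dong and Liu [7] and Li [6] later obtained related theorems under the condition $|N(u)\cup N(v)|\ge(n-2)/2$ for nonadjacent $u,v$. Their proofs also rest on [2], and [6] uses the lemmas of [3].

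### What is new

We prove the following two theorems from first principles.

**Theorem 2.** *If $n\ge k+2$ and $\pi_2(G)\ge4k^2n$, then $G$ has a $[2,k]$-ST.*

**Theorem 3.** *If $n\ge k+2$ and $\sigma_2(G)\ge\max\{n/2+k-1,\ 8k\sqrt n\}$, then $G$ has a $[2,k]$-ST if and only if it has no $k$-blocking set.*

In Section 5 we deduce all of Theorem 1, with better constants for every $k\ge2$:

| | In [3] | Here | For $k=2$ |
|---|---|---|---|
| Bound on $n$ in (a) | $n_0(k)\sim16k^3$ | $64k^2+4$ | $295\to260$ |
| Bound on $n$ in (b) | $n_1(k)\sim64k^3$ | $256k^2$ | $1091\to1024$ |
| Coefficient in (c) | $p_k\sim4k^3$ | $4k^2$ | $92.2\ldots\to16$ |

Theorem 2 also shows that $\delta(G)\ge2k\sqrt n$ forces a $[2,k]$-ST. This contains the minimum degree theorem of [2], because
$$c_k^2=k(k-1)(\sqrt k+\sqrt2)^2\ge k\cdot\tfrac k2\cdot8=4k^2. \tag{1}$$

The method is to extend a small initial tree greedily, and then to repair the resulting spanning tree as a whole. The main new step is a double count showing that the greedy procedure creates few stems of low degree (Lemma 4). It works from any starting set, so no cut-vertex or connectivity lemmas are needed. Theorem 2 then takes a few lines.

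The greedy procedure itself is standard in the study of connected dominating sets; see Guha and Khuller [4]. The repair step (Lemma 5) adapts the edge exchange and potential of [2]. Raising the cutoff in that potential from $k+2$ to $2k+1$ lets us use a single type of exchange and saves a factor of order $k$. In Section 4, the clique of low-degree vertices and the use of stars and double stars come from [3]. The inequality (6) that governs the double star also appears in [6].

## 2. Two lemmas

**Lemma 4** (Growing). *Let $H$ be a graph with at most $n$ vertices, and let $U\subseteq V(H)$ meet every component of $H$. Suppose that every vertex outside $U$ has degree at least $D$ in $H$, where $D\ge4k^2$. Then $H$ has a spanning forest of rooted trees, with root set $U$, in which the number $t$ of vertices having between $1$ and $2k-1$ children satisfies*
$$(2k-1)\,t\le\frac{4k^2n}{D}.$$

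*Proof.* Start with the vertices of $U$ as isolated roots. While the forest is not spanning, choose a vertex of the forest with the most neighbours outside the forest, and attach all these neighbours as its children. Each step adds a vertex, since $U$ meets every component. No vertex is chosen twice, so $t$ is the number of steps that add at most $2k-1$ vertices.

Let $U_1\subsetneq\dots\subsetneq U_t$ be the vertex sets of the forest just before these $t$ steps, and put $U_{t+1}=V(H)$. By the greedy rule, for $1\le i\le t+1$,
$$\text{every vertex of $U_i$ has at most $2k-1$ neighbours outside $U_i$.} \tag{2}$$
For $1\le i\le t$ pick $w_i\in U_{i+1}\setminus U_i$. These vertices are distinct and lie outside $U$. We count the pairs $(i,z)$ such that $z$ is a neighbour of $w_i$ in $U_{i+1}$.

By (2), each $i$ lies in at least $D-(2k-1)\ge\frac{2k-1}{2k}D$ pairs.

Each $z$ lies in at most $2k$ pairs. Indeed, let $(i,z)$ be its pair with $i$ least. Then $z\in U_{i+1}$, and every other pair $(j,z)$ gives a neighbour $w_j$ of $z$ outside $U_{i+1}$. By (2) there are at most $2k-1$ of these.

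Hence $t\cdot\frac{2k-1}{2k}D\le2kn$. ∎

Call a stem $v$ of a tree $T$ *small* if $d_T(v)\le2k$, and *bad* if $d_T(v)\le k$.

**Lemma 5** (Repairing). *Let $T$ be a spanning tree of $G$ with at most $t$ small stems. If every bad stem of $T$ has degree at least $(2k-1)t$ in $G$, then $G$ has a $[2,k]$-ST.*

*Proof.* Put
$$\Phi(T)=\sum_{v\text{ small stem}}\bigl(2k+1-d_T(v)\bigr).$$
Then $\Phi(T)\le(2k-1)t$, so
$$d(v)\ge\Phi(T)\quad\text{for every bad stem }v. \tag{3}$$

Suppose that $T$ has a bad stem $p$, and root $T$ at $p$. Let $A$ be the set of stems of degree at most $k+1$ in $T$. Each vertex of $A$ has at most $k$ children and contributes at least $k$ to $\Phi(T)$, while $p\in A$ contributes more than $k$. So the total number of children of vertices in $A$ is at most
$$k|A|<\Phi(T)\le d(p).$$
Therefore some $w\in N(p)$ has its parent $x$ outside $A$. Since $x\ne p$, the vertex $x$ has both a parent and a child. It is thus a stem, and $d_T(x)\ge k+2$.

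Replace the edge $wx$ by $wp$. The result is a spanning tree with the same stems. The degree of $p$ rises by one, the degree of $x$ falls by one but stays above $k$, and no other degree changes. Hence no new bad stem appears and $\Phi$ does not increase, so (3) still holds. The sum of $k+1-d_T(v)$ over the bad stems $v$ falls by one. Repeating the exchange therefore removes all bad stems. ∎

## 3. Proof of Theorem 2

If $G$ is complete, take a spanning star. Otherwise let $r$ be a vertex of minimum degree $\delta$, and let $D$ be the least degree of a vertex outside $N[r]$. Then $\delta D\ge4k^2n$. Since $\delta,D<n$, both exceed $4k^2$.

Apply Lemma 4 with $H=G$ and $U=N[r]$, and add to the forest all edges at $r$. In the resulting spanning tree, $r$ has degree $\delta>2k$, and every other vertex has degree one more than its number of children in the forest. So the tree has exactly $t$ small stems, where
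$$(2k-1)t\le4k^2n/D\le\delta.$$
Lemma 5 gives a $[2,k]$-ST. ∎

## 4. Proof of Theorem 3

In a $[2,k]$-ST, every vertex of degree at most $k$ in $G$ is a leaf. Deleting leaves does not disconnect a tree, so a graph with a $[2,k]$-ST has no $k$-blocking set.

Conversely, suppose that $G$ has no $k$-blocking set. Every cutset contains a minimal cutset, whose vertices have degree at least $2$. Hence
$$\text{every cutset of $G$ contains a vertex of degree greater than $k$.} \tag{4}$$

**The low-degree clique.** Put $h=k\sqrt n$ and $\sigma=\sigma_2(G)$, so that $\sigma\ge8h$. By Theorem 2 we may assume that some two nonadjacent vertices have degree product less than $4h^2$. One of them has degree at least $4h$, so the other, say $r$, has $d(r)<h$. It also follows that $n>4h$, which gives $\sqrt n>4k$ and $h>4k^2$.

Let $S=\{v:d(v)<4h\}$ and $H=G-S$. The set $S$ is a clique containing $r$, so $|S|<h+1$. Thus $H$ is nonempty and has minimum degree greater than $2h$. Every component $Q$ of $H$ has more than $2h$ vertices, so it contains a non-neighbour $v$ of $r$. Then
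$$\sigma\le d(r)+d(v)\le d(r)+|S|+|Q|-1<2h+|Q|,$$
and hence $|Q|>3\sigma/4>n/3$.

Therefore $H$ has either one component $Q_1$, or two components $Q_1,Q_2$ with $|Q_1|\le|Q_2|$. Let $A_i$ be the set of vertices of $S$ with a neighbour in $Q_i$. It is nonempty because $G$ is connected. Choose $u_i\in A_i$ of maximum degree in $G$.

**The goal.** For any $U\subseteq V(H)$ meeting every component of $H$, Lemma 4 with $D=2h$ gives a spanning forest $F(U)$ of $H$ whose parameter $t$ satisfies $(2k-1)t\le2h$. It suffices to extend one such forest to
$$\text{a spanning tree of $G$ with at most $t+k$ small stems and no bad stem in $S$.} \tag{5}$$
Indeed, $(2k-1)(t+k)\le2h+2k^2<4h$, and vertices outside $S$ have degree at least $4h$, so Lemma 5 then applies.

**Case 1: $d(u_i)\le k$ for some $i$.** By (4), $A_i$ is not a cutset. Since $Q_i$ is a component of $G-A_i$, it follows that $H$ is connected and $A_i=S$. Also $|S|\le d(u_i)\le k$.

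Choose a neighbour in $H$ for each vertex of $S$, and let $a$ be one of the chosen neighbours. Take the tree $F(\{a\})$ and attach each vertex of $S$ as a leaf to its chosen neighbour. Every small stem is either counted by $t$ or is one of the at most $k$ chosen neighbours. This gives (5).

**Case 2: $d(u_i)>k$ for every $i$.** We will find a tree $T_0\subseteq G$ that contains $S$, meets every component of $H$, and has at most two stems, each lying in $S$ and having degree greater than $k$ in $T_0$. Then $T_0\cup F(V(T_0)\setminus S)$ is a spanning tree with at most $t+2$ small stems and no bad stem in $S$, which gives (5).

If some $u_i$ has a neighbour in every component of $H$, let $T_0$ be the star formed by all edges at $u_i$.

Otherwise $H$ has two components, $u_1\ne u_2$, and $N[u_1]\cap N[u_2]=S$. We claim that
$$|N[u_1]\cup N[u_2]|\ge2k+2. \tag{6}$$
If $d(u_1)\ge2k$, this holds because $u_2$ has a neighbour in $Q_2$. So suppose that $d(u_1)<2k$. Then $A_1\subseteq N[u_1]$ has at most $2k$ vertices, each of degree less than $2k$. Since $|Q_1|>4k^2$, some $v\in Q_1$ has no neighbour in $S$. Thus $d(v)\le|Q_1|-1\le(n-|S|)/2-1$, and for $i=1,2$ we get
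$$d(u_i)\ge n/2+k-1-d(v)\ge k+|S|/2.$$
The left side of (6) equals $d(u_1)+d(u_2)+2-|S|$, so (6) follows.

The sets $X_i=N(u_i)\setminus\{u_1,u_2\}$ each have at least $k$ elements, and by (6) their union has at least $2k$. So the union can be partitioned into sets $Y_1\subseteq X_1$ and $Y_2\subseteq X_2$, each of size at least $k$. (Start with $Y_1=X_1\setminus X_2$, add elements of $X_1\cap X_2$ while $|Y_1|<k$, and let $Y_2$ be the rest.) Let $T_0$ consist of the edge $u_1u_2$ and the edges from $u_i$ to $Y_i$ for $i=1,2$. Its vertex set is $N[u_1]\cup N[u_2]$, and it has the required properties. ∎

## 5. Proof of Theorem 1

**Part (c).** By (1), $p_k\ge4c_k^2>4k^2$. So Theorem 2 applies.

**Part (b).** If $n\ge n_1(k)$, then $n>8c_k\sqrt n\ge16k\sqrt n$, so $n>256k^2$. For every $n\ge256k^2$ we have $n/2\ge8k\sqrt n$, so Theorem 3 applies.

**Part (a).** If $n\ge n_0(k)$, then $n-4>4c_k\sqrt n\ge8k\sqrt n$. This gives $\sqrt n>8k$, and then $n>64k^2+4$. We prove (a) for every $n\ge64k^2+4$.

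In this range $(n-2)^2\ge n(n-4)\ge64k^2n$ and $n-2\ge n/2+k-1$, so Theorem 3 applies. It remains to show that $G$ has a $k$-blocking set if and only if $G\in\mathcal G_{k,n}$. If $G\in\mathcal G_{k,n}$, then $L_2$ is such a set.

Conversely, let $L_2$ be a minimal $k$-blocking set. It is a minimal cutset, so each of its vertices has a neighbour in every component of $G-L_2$. It is a clique, since $2k<n-2$. Hence $|L_2|\le k+1$, and $L_2$ together with its neighbours has at most $(k+1)^2<n$ vertices. So some component $Q$ of $G-L_2$ contains a vertex with no neighbour in $L_2$.

Let $L_4$ be the set of all such vertices of $Q$, and put $L_3=Q\setminus L_4$ and $L_1=V(G)\setminus(L_2\cup Q)$. All four sets are nonempty. Any $x\in L_1$ and $y\in L_4$ satisfy
$$N[x]\subseteq L_1\cup L_2,\qquad N[y]\subseteq L_3\cup L_4,\qquad d(x)+d(y)\ge n-2,$$
so both inclusions are equalities. Thus $L_1\cup L_2$ and $L_4$ are cliques, and $L_3$ is completely joined to $L_4$. Finally, each $z\in L_3$ is nonadjacent to $x$, so
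$$d(z)\ge n-2-d(x)=n-|L_1\cup L_2|-1.$$
The remaining conditions hold by construction, so $G\in\mathcal G_{k,n}$. ∎
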